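\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{equation}%
\noindent{\bf (\theequation)\quad #1.}\quad}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ap}{\alpha}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\hW}{\widehat W}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\hN}{\widehat N}
\newcommand{\tD}{\widetilde D}

\begin{document}

\title[]{A short proof of Panyushev's theorem on the generators of
{\sf ad}-nilpotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note, we derive the description of the generators of an
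{\sf ad}-nilpotent ideal directly from the definitions.
Let $\be$ be a Borel subalgebra of a complex simple Lie algebra $\g$.
The {\sf ad}-{\it nilpotent ideals\/} are the ideals of $\be$ lying inside
$[\be,\be]$; we regard them as sets of positive roots.
Cellini and Papi \cite{CP1,CP2} encoded such an ideal $I$ by an
{\it admissible\/} element $w$ of the affine Weyl group, and also by a point
$d_I$ of the coroot lattice in a simplex $\tD$.
Panyushev \cite[Theorems 2.2 and 2.9]{Pa} showed how to read off the generators
of $I$ from these data. A root $\gamma\in I$ is a generator exactly when
$w(\gamma-\delta)$ is a simple affine root, and the number of generators is the
codimension of the smallest face of $\tD$ that contains $d_I$.
This is the result we are concerned with.

The difficult point is that a generator yields a simple root. The earlier proofs
known to us start from the formula that expresses the inversion set of $w$
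through the descending central series of $I$, which is itself a theorem
\cite{CP1}. Panyushev combines it with an induction and a lemma on sums of three
roots. Cellini and Papi \cite[Proposition 3.4]{CP3} delete one root from the
inversion set and check, by an induction with several cases, that what remains
is again an inversion set. Sommers \cite[Section 6]{So} makes the same check
by means of Shi's inequalities for alcoves and a reordering lemma for sums of
roots. The result was carried over to the extended Catalan arrangements by
Athanasiadis \cite[Theorem 3.11]{At}, and to all Shi regions by Chapelier-Laget
and Hohlweg \cite{CH}, who take the dominant case from Cellini and Papi.
For related results in arbitrary Coxeter groups, see \cite{DFHM}.

In Section~\ref{gens}, we prove Panyushev's theorem by taking a shortest
decomposition of $\gamma-\delta$ and computing one inner product. The central
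series, the characterization of inversion sets and Shi's inequalities are not
needed. The one substantive fact used is that two roots at an obtuse angle add
up to a root or to zero.

In Section~\ref{corr}, we show that the two bijections of Cellini and Papi,
together with their formula for the inversion set, follow in a few lines from
Section~\ref{gens}. Thus the former starting point becomes a corollary, and the
note depends only on textbook material.

\section{Preliminaries on roots and admissible elements}\label{prelim}

\subs{Notation}
We mostly keep the conventions of \cite{Pa}. Let $\Delta$ be the root system of
$\g$, spanning a Euclidean space $V$. We write $\Delta^+$ for the roots of
$\be$, $\Pi=\{\ap_1,\dots,\ap_p\}$ for the simple roots, $\theta$ for the highest
root, $W$ for the Weyl group, and $Q^\vee$ for the coroot lattice.

Extend the inner product to $V\oplus\mathbb R\delta$ by making $\delta$
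orthogonal to everything. The {\it level\/} of a vector is its coefficient of
$\delta$, that is, $\lev(x+k\delta)=k$ for $x\in V$. Put
\[
 \hD=\Delta+\mathbb Z\delta,\qquad R=\hD\cup\mathbb Z\delta,\qquad
 \ap_0=\delta-\theta,\qquad \hP=\Pi\cup\{\ap_0\}.
\]
The set $\hP$ is a basis of $V\oplus\mathbb R\delta$. We write $x>0$ if $x$ is a
non-empty sum of elements of $\hP$, repetitions being allowed, and $x<0$ if
$-x>0$. Each nonzero element of $R$ is positive or negative; the positive ones
are the roots in $\Delta^+$ and the elements of positive level.
By \cite[9.4]{H1}, applied to the components in $V$, we have for
$\beta,\beta'\in R$:
\begin{equation}\label{angle}
 (\beta,\beta')<0\ \Longrightarrow\ \beta+\beta'\in R,\qquad\quad
 (\beta,\beta')>0\ \Longrightarrow\ \beta-\beta'\in R .
\end{equation}

The affine Weyl group $\hW$ consists of the products $w=v\,t_r$ with $v\in W$
and $r\in Q^\vee$, where $v(\delta)=\delta$ and $t_r(x)=x-(x,r)\delta$.
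It fixes $\delta$ and preserves $R$. Setting $d_w=v(r)$, we have
$w=t_{d_w}v$, and hence
\begin{equation}\label{inverse}
 w^{-1}(x)=v^{-1}(x)+(x,d_w)\delta .
\end{equation}

\subs{Ideals and admissible elements}
An {\it ideal\/} is a subset $I\subset\Delta^+$ with
$(I+\Delta^+)\cap\Delta\subset I$. Its {\it generators\/} are the roots of $I$
that do not belong to $I+\Delta^+$. An element $w\in\hW$ is {\it admissible\/} if
\begin{itemize}
\item[(a)] $w(\Pi)$ consists of positive roots, and
\item[(b)] every negative root in $w^{-1}(\hP)$ belongs to $\Delta^+-\delta$.
\end{itemize}
For $w$ satisfying (a), set
\[
 I_w=\{\gamma\in\Delta^+\mid w(\gamma-\delta)>0\},\qquad
 P=\{\beta\in R\mid w(\beta)>0\},
\]
and let $P_k$ be the set of elements of level $k$ in $P$. Note that a
non-empty sum of elements of $P$ lies in $P$ as soon as it lies in $R$.

Suppose that $\mu-k\delta\in P$, where $\mu\in V$ and $k\ge0$. Then
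$w(\mu)=w(\mu-k\delta)+k\delta>0$, so $\mu\in\Delta^+$ by (a). Therefore
\begin{equation}\label{layers}
 P_0=\Delta^+,\qquad P_{-1}=I_w-\delta .
\end{equation}
It follows that $I_w$ is an ideal, and that the negative elements of $P$ are
those of negative level. As $w^{-1}(\hP)\subset P$, condition (b) is equivalent,
in the presence of (a), to
\begin{itemize}
\item[(b$'$)] $\lev w^{-1}(\ap)\ge-1$ for all $\ap\in\hP$.
\end{itemize}

\section{Generators, simple roots, and faces of the simplex}\label{gens}

\noindent
Throughout this section, $w$ is an admissible element.

\begin{thm}[Panyushev]\label{gener}
A root $\gamma\in I_w$ is a generator of $I_w$ if and only if
$w(\gamma-\delta)\in\hP$.
\end{thm}

\begin{proof}
``$\Leftarrow$''. If $\gamma=\gamma'+\nu$ with $\gamma'\in I_w$ and
$\nu\in\Delta^+$, then $w(\gamma-\delta)$ is the sum of the positive roots
$w(\gamma'-\delta)$ and $w(\nu)$, so it is not simple.

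``$\Rightarrow$''. If $w(\gamma-\delta)$ is not simple, then the lemma below
gives $\gamma-\delta\in P_{-1}+P_0$. By \eqref{layers}, this says that
$\gamma\in I_w+\Delta^+$.
\end{proof}

\begin{lm}\label{split}
If $\beta\in P$ has negative level and $w(\beta)\notin\hP$, then
$\beta\in P_{-1}+P$.
\end{lm}

\begin{proof}
Write $w(\beta)$ as a sum of simple roots and apply $w^{-1}$. By (b$'$), this
gives a decomposition
\[
 \beta=\beta_1+\dots+\beta_n,\qquad n\ge2,\quad \beta_i\in P,\quad
 \lev\beta_i\ge-1 .
\]
Among all decompositions with these three properties, choose one with $n$
minimal. Let $\beta_1,\dots,\beta_m$ be the terms of level $-1$. We have
$m\ge1$, because $\lev\beta<0$. If $n=2$, there is nothing more to prove, so
let $n\ge3$.

By \eqref{layers}, the component in $V$ of $\sigma=\beta_1+\dots+\beta_m$ is a
sum of $m$ positive roots, and so it is nonzero. Hence
\[
 0<(\sigma,\sigma)=\sum_{i\le m}(\beta_i,\beta)-
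 \sum_{i\le m<j}(\beta_i,\beta_j).
\]
If $(\beta_i,\beta_j)<0$ for some $i\le m<j$, then by \eqref{angle} the sum
$\beta_i+\beta_j$ is an element of $P$, of level at least $-1$. Merging these
two terms contradicts the minimality of $n$. Consequently $(\beta_i,\beta)>0$
for some $i\le m$. By \eqref{angle}, $\beta-\beta_i$ lies in $R$. Being the sum
of the remaining terms, it lies in $P$.
\end{proof}

\begin{cl}\label{count}
The map $\gamma\mapsto w(\gamma-\delta)$ is a bijection from the generators of
$I_w$ onto the set $\{\ap\in\hP\mid \lev w^{-1}(\ap)=-1\}
=\{\ap\in\hP\mid w^{-1}(\ap)<0\}$.
\end{cl}

\begin{proof}
By \eqref{layers} and (b), both sets equal $\hP\cap w(I_w-\delta)$.
Now apply Theorem~\ref{gener}.
\end{proof}

The simplex of Cellini and Papi is
\[
 \tD=\{\tau\in V\mid (\tau,\ap_i)\ge-1\ \text{ for } 1\le i\le p,\quad
 (\tau,\theta)\le2\}.
\]
Put $f_0(\tau)=1-(\tau,\theta)$ and $f_i(\tau)=(\tau,\ap_i)$ for $i\ge1$. Then
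$\tD$ is cut out by the $p+1$ inequalities $f_i\ge-1$, one for each facet.
Formula \eqref{inverse} shows that, for every $u\in\hW$,
\begin{equation}\label{level}
 \lev u^{-1}(\ap_i)=f_i(d_u),\qquad 0\le i\le p .
\end{equation}
In particular, $d_w\in\tD$ by (b$'$). For $I=I_w$, this is the point $d_I$ of
the introduction.

\begin{thm}[Panyushev]\label{main}
The smallest face of $\tD$ containing $d_w$ has codimension equal to the number
of generators of $I_w$.
\end{thm}

\begin{proof}
In a simplex, this codimension is the number of facets through $d_w$, that is,
the number of indices $i$ with $f_i(d_w)=-1$. By \eqref{level} and
Corollary~\ref{count}, these indices correspond bijectively to the generators.
\end{proof}

\begin{rmk}
Comparing a summand first with the whole sum and then with the other summands is
a familiar device, see \cite[Lemma 3.1]{So} and \cite[Lemma 2.3]{Pa}.
What is new in Lemma~\ref{split}, as far as we know, is to apply it to the sum
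$\sigma$ of {\sl all\/} terms of level $-1$. The terms that get merged then never
both have negative level, so the bound $\lev\ge-1$ is preserved. The passage
from Theorem~\ref{gener} to Theorem~\ref{main} is the one in \cite{Pa}.
\end{rmk}

\section{The Cellini--Papi bijections as a consequence}\label{corr}

\noindent
Nothing in this section was used above. Its purpose is to recover, without
appeal to \cite{CP1,CP2}, the fact that each ideal is $I_w$ for exactly one
admissible $w$.

Let $l$ be the length function on $\hW$, and let
$\hN(w)=\{\beta\in\hD\mid\beta>0,\ w(\beta)<0\}$. We need three standard facts
(see \cite[Chapters 4 and 5]{H2}). For $\ap\in\hP$, the reflection $s_\ap$
permutes the positive roots other than $\ap$. If $w^{-1}(\ap)<0$, then
$l(s_\ap w)<l(w)$. Finally, $w$ is determined by $\hN(w)$.

For an ideal $I$, put $I^1=I$ and $I^k=(I+I^{k-1})\cap\Delta$ for $k\ge2$. These
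are the sets of roots of the terms of its descending central series.

\begin{thm}[Cellini--Papi]\label{cp}
\leavevmode
\begin{itemize}
\item[\sf (i)] Every ideal $I$ equals $I_w$ for a unique admissible $w$, and
$\hN(w)=\bigcup_{k\ge1}(k\delta-I^k)$.
\item[\sf (ii)] The map $w\mapsto d_w$ is a bijection from the admissible
elements onto $\tD\cap Q^\vee$.
\end{itemize}
\end{thm}

\begin{proof}
(i) {\it Existence.} Put $S=\Pi\cup(I-\delta)$. Some elements of $\hW$ take all
of $S$ to positive roots. One example is $t_{-r}$, where $r$ is the sum of the
positive coroots, since $(\ap_i,r)=2$ for $1\le i\le p$. Let $w$ be such an
element of minimal length. Then (a) holds and $I\subset I_w$.

Suppose that $\ap\in\hP$ and $w^{-1}(\ap)<0$. As $s_\ap w$ is shorter than $w$,
it takes some root of $S$ to a negative root. This root can only be
$w^{-1}(\ap)$. Since it is negative, we get $w^{-1}(\ap)\in I-\delta$.
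Thus $w$ is admissible, and Theorem~\ref{gener} shows that every generator of
$I_w$ lies in $I$. Any other root of $I_w$ lies in $I_w+\Delta^+$, so induction
on the height gives $I_w\subset I$.

{\it Uniqueness.} Let $w$ be admissible with $I_w=I$, and let $k\ge2$.
By (b$'$), no element of $w(P_{-k})$ is simple. Hence Lemma~\ref{split} yields
$P_{-k}=(P_{-1}+P_{1-k})\cap R$. Starting from \eqref{layers}, we obtain
$P_{-k}=I^k-k\delta$ for all $k\ge1$. Since $-\hN(w)$ is the set of negative
elements of $P$, this is the asserted formula, and it determines $w$.

(ii) We argue as in \cite[Proposition 3]{CP2}. Fix $d\in Q^\vee$. The elements
with $d_w=d$ are the $w=t_dv$ with $v\in W$. For $x\in V$, let $\varphi(x)$ be
the sum of the coordinates of $t_d(x)$ in the basis $\hP$. The linear form
$\varphi$ vanishes on no root, and $t_dv$ satisfies (a) if and only if $\varphi$
is positive on $v(\Pi)$. This holds for exactly one $v\in W$. By \eqref{level},
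the resulting element satisfies (b$'$) if and only if $d\in\tD$.
\end{proof}

\begin{rmk}
The idea of singling out $w$ by minimality of length goes back to Shi
\cite[Section 7]{Shi}. In the proof above we minimize subject to
$I_w\supset I$, a condition that is trivially satisfiable, and
Theorem~\ref{gener} then forces equality.
\end{rmk}

\begin{thebibliography}{DFHM}

\bibitem[At]{At} {\sc C.A.~Athanasiadis}, On a refinement of the generalized
Catalan numbers for Weyl groups, {\it Trans. Amer. Math. Soc.} {\bf 357} (2005),
179--196.

\bibitem[CP1]{CP1} {\sc P.~Cellini and P.~Papi}, {\sf ad}-nilpotent ideals of a
Borel subalgebra, {\it J. Algebra} {\bf 225} (2000), 130--141.

\bibitem[CP2]{CP2} {\sc P.~Cellini and P.~Papi}, {\sf ad}-nilpotent ideals of a
Borel subalgebra II, {\it J. Algebra} {\bf 258} (2002), 112--121;
arXiv:math/0106057.

\bibitem[CP3]{CP3} {\sc P.~Cellini and P.~Papi}, {\sf ad}-nilpotent ideals of a
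Borel subalgebra III, arXiv:math/0303065.

\bibitem[CH]{CH} {\sc N.~Chapelier-Laget and C.~Hohlweg}, Shi arrangements and
low elements in affine Coxeter groups, arXiv:2201.06491.

\bibitem[DFHM]{DFHM} {\sc M.~Dyer, S.~Fishel, C.~Hohlweg and A.~Mark}, Shi
arrangements and low elements in Coxeter groups, arXiv:2303.16569.

\bibitem[H1]{H1} {\sc J.E.~Humphreys}, {\it Introduction to Lie Algebras and
Representation Theory}, Springer, 1972.

\bibitem[H2]{H2} {\sc J.E.~Humphreys}, {\it Reflection Groups and Coxeter
Groups}, Cambridge University Press, 1990.

\bibitem[Pa]{Pa} {\sc D.I.~Panyushev}, {\sf ad}-nilpotent ideals of a Borel
subalgebra: generators and duality, {\it J. Algebra} {\bf 274} (2004), 822--846;
arXiv:math/0303107. (We cite the numbering of the version dated March 9, 2003.)

\bibitem[Shi]{Shi} {\sc J.-Y.~Shi}, Sign types corresponding to an affine Weyl
group, {\it J. London Math. Soc.} (2) {\bf 35} (1987), 56--74.

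\bibitem[So]{So} {\sc E.~Sommers}, $B$-stable ideals in the nilradical of a
Borel subalgebra, {\it Canad. Math. Bull.} {\bf 48} (2005), 460--472;
arXiv:math/0303182.

\end{thebibliography}
\end{document}
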